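\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand*{\R}{\mathbb R}
\newcommand*{\T}{\mathbb T}
\newcommand*{\Z}{\mathbb Z}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\LL}{\mathcal L}
\newcommand*{\K}{\mathcal K}
\newcommand*{\M}{\mathcal M}
\newcommand*{\E}{\mathcal E}
\newcommand*{\GG}{\mathcal G}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\rt}{\mathrm{rt}}
\newcommand*{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ad}{Ad}
\newcommand*{\tig}{\tilde g}
\newcommand*{\EG}{\underline{E}G}
\newcommand*{\Ktop}{K^{\mathrm{top}}}
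\newcommand*{\into}{\hookrightarrow}
\newcommand*{\onto}{\twoheadrightarrow}
\newcommand*{\car}{\curvearrowright}
\newcommand*{\braket}[2]{\langle#1\,|\,#2\rangle}
\newcommand*{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand*{\cstar}{\texorpdfstring{$C^*$\nobreakdash-\hspace{0pt}}{C*-}}

\begin{document}

\title[Short proofs for deformation via coactions]{Short proofs for the deformation of C*-algebras via coactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the three main theorems of Buss and Echterhoff on the deformation of coactions by central extensions: preservation of nuclearity, continuity in the parameter, and homotopy invariance of $K$-theory. We work directly with the line bundle of the extension and need neither Borel cocycles nor actions on compact operators. The main simplification concerns $K$-theory, where one explicit formula on Kasparov cycles replaces the going-down principle and the rigidity of twists on compact groups.
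\end{abstract}

\subjclass{46L55, 46L80, 22D35}
\keywords{Deformation, coaction, twist, Landstad duality, Baum--Connes conjecture}

\maketitle
\tableofcontents

\section{Introduction}

Rieffel \cite{Rieffel} showed how an action of $\R^d$ can be used to deform the product of a \cstar{}algebra. Kasprzak \cite{Kasprzak} recast this in terms of crossed products: one perturbs the dual action and recovers the deformed algebra by Landstad duality. Bhowmick, Neshveyev, and Sangha \cite{BNS} carried the idea over to reduced coactions and Borel cocycles, and Buss and Echterhoff \cite{BE} to maximal and exotic coactions.

The construction of \cite{BE} starts from a coaction $(A,\delta)$ of a locally compact group $G$ and a \emph{twist}, that is, a central extension $\sigma=(\T\into G_\sigma\onto G)$. Put $B=A\rtimes_\delta\widehat G$. Tensoring $B$ over $C_0(G)$ with the sections of the line bundle of $\sigma$ gives a Hilbert $B$-module $\LL_\sigma$, and $G$ acts on $B_\sigma=\K(\LL_\sigma)$. For each duality crossed-product functor $\rtimes_\mu$, Landstad duality then produces a coaction $(A^\sigma_\mu,\delta^\sigma_\mu)$ with
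\[
A^\sigma_\mu\otimes\K(L^2(G))\cong B_\sigma\rtimes_\mu G.
\]
The main results about it are \cite[Theorems 1.1--1.3]{BE}. Our purpose is to give simpler proofs of all three, in full generality.

\begin{theorem}[Nuclearity]\label{thm-nuclear}
If the dual action $\widehat\delta:G\car B$ is amenable, then $\delta$ is normal. Moreover, for each twist $\sigma$ the algebra $A^\sigma=A^\sigma_\mu$ does not depend on $\mu$, and it is nuclear exactly when $A$ is.
\end{theorem}

The proof in \cite{BE} converts $\sigma$ into an action on compact operators, applies four results on amenable actions from \cite{BEW-amenable}, and obtains the converse from a formula for iterated deformations. We observe instead that the centre which witnesses amenability of $\widehat\delta$ acts in every covariant representation of $B_\sigma$. The classical compression argument of Anantharaman-Delaroche \cite{AD} then shows that $A^\sigma$ is nuclear if and only if $B$ is, a condition in which $\sigma$ does not appear.

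\begin{theorem}[Continuity]\label{thm-continuity}
Let $\Sigma=(\sigma_x)_{x\in X}$ be a continuous family of twists over a locally compact Hausdorff space $X$, and let $\rtimes_\mu$ be an exact duality crossed-product functor. Then there is a $C_0(X)$-algebra $A^\Sigma_\mu$ with a coaction $\delta^\Sigma_\mu$ whose fibres are the coactions $(A^{\sigma_x}_\mu,\delta^{\sigma_x}_\mu)$. In particular, these form an upper semicontinuous bundle. For exact $G$ and $\rtimes_\mu=\rtimes_r$ the bundle is continuous.
\end{theorem}

As in \cite{BE}, upper semicontinuity comes from exactness. We read off lower semicontinuity from the regular representation, following Rieffel \cite{Rieffel-fields}, and pass to $A^\Sigma_\mu$ by cancelling the factor $\K(L^2(G))$, as in Fischer's approach to Landstad duality (see \cite{BE-Fischer}). This dispenses with Morita equivalence of bundles, primitive ideal spaces, and the continuity theorem of \cite{KW}.

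\begin{theorem}[$K$-theory invariance]\label{thm-K}
Let $G$ be a second countable group for which the Baum--Connes conjecture with coefficients holds, and let $A$ be separable. Then any two homotopic twists $\sigma_0,\sigma_1$ satisfy
\[
K_*(A_r^{\sigma_0})\cong K_*(A_r^{\sigma_1}).
\]
If $G$ is also $K$-amenable, these groups are isomorphic to $K_*(A_\mu^{\sigma_0})$ and $K_*(A_\mu^{\sigma_1})$ for every duality crossed-product functor $\rtimes_\mu$.
\end{theorem}

In \cite{BE} the last assertion is stated for correspondence functors, all of which are duality functors \cite[Theorem 4.14]{BEW-survey}. The proof there forms a bundle over $[0,1]$ and stabilizes it. It then reduces to compact subgroups by the going-down principle \cite{CEOO}, and finally uses that homotopies of actions of compact groups on the compact operators are trivial \cite{ELPW}. The related results in \cite{BNS,Gillaspy,Boenicke} also rest on going-down.

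We need none of these steps. Homotopic twists differ by $e^{ic}$ for a \emph{continuous real} $2$-cocycle $c$, and averaging turns $c$ into a coboundary on any proper $G$-space. So both algebras acting on a cycle for $\Ktop_*(G;B_{\sigma_0})$ have unitary multipliers, $v_s$ on the left and $u_s$ on the right, which fail to be $1$-cocycles by the same scalar $e^{ic(s,t)}$. Replacing the group action $V$ of the cycle by
\[
V'_s\zeta=v_s(V_s\zeta)u_s^*
\]
gives an isomorphism $\Ktop_*(G;B_{\sigma_0})\cong\Ktop_*(G;B_{\sigma_1})$. The functions $v_s$ are the familiar phases of magnetic translations. For discrete groups and scalar coefficients, such phases are used in \cite{CHMM} and by Mathai \cite{Mathai} to define twisted assembly maps on untwisted $K$-homology, and this is the closest precedent for our argument that we know. Deformations by exponentials of real cocycles on discrete groups were studied by Yamashita \cite{Yamashita}.

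Section~\ref{sec-prel} collects the background, including the Landstad duality theorem which defines $A^\sigma_\mu$. Section~\ref{sec-twists} recalls the deformation and proves Theorem~\ref{thm-nuclear}. Theorems~\ref{thm-continuity} and~\ref{thm-K} are proved in Sections~\ref{sec-continuity} and~\ref{sec-K}. The three proofs are independent of one another, and no result of \cite{BE} is used.

\section{Preliminaries}\label{sec-prel}

We write $\K=\K(L^2(G))$, and $\lambda,\rho$ for the left and right regular representations. Unadorned tensor products of \cstar{}algebras are minimal, and representations on Hilbert spaces are nondegenerate.

\subsection{Exotic crossed products}
A \emph{crossed product} $D\rtimes_\mu G$ for an action $\gamma:G\car D$ is a completion of $C_c(G,D)$ in a \cstar{}norm between the reduced and the maximal one. A \emph{crossed-product functor} is a choice of these which is functorial for equivariant homomorphisms. It is \emph{exact} if it preserves short exact sequences, and $G$ is exact if $\rtimes_r$ is. It is a \emph{duality functor} if the pair $(i_D\otimes1,\ s\mapsto i_G(s)\otimes s)$ always integrates to a coaction
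\[
\widehat\gamma_\mu:D\rtimes_\mu G\to\M\big((D\rtimes_\mu G)\otimes C^*(G)\big),
\]
as it does for $\rtimes_{\max}$ and $\rtimes_r$.

We use two elementary facts. First, $(D\otimes Q)\rtimes_rG=(D\rtimes_rG)\otimes Q$ if $G$ acts trivially on $Q$. The second is \emph{Fell absorption}: if $(\pi,U)$ is covariant, then $(\pi\otimes1,U\otimes\lambda)$ is equivalent to the regular representation induced from $\pi$, and so factors through $D\rtimes_rG$.

\subsection{Coactions and Landstad duality}
Let $\rt_s(f)(r)=f(rs)$. A \emph{weak $G\rtimes G$-algebra} $(D,\gamma,\psi)$ consists of an action $\gamma:G\car D$ and a nondegenerate $\rt$--$\gamma$ equivariant homomorphism $\psi:C_0(G)\to\M(D)$. Every coaction $(A,\delta)$ yields one, namely
\[
(B,\beta,\phi)=(A\rtimes_\delta\widehat G,\ \widehat\delta,\ j_{C_0(G)}).
\]
For a unique crossed product $B\rtimes_\mu G$, the canonical surjection $B\rtimes_{\max}G\onto A\otimes\K$ induces an isomorphism
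\begin{equation}\label{eq-Katayama}
B\rtimes_\mu G\cong A\otimes\K.
\end{equation}
One then calls $\delta$ a \emph{$\mu$-coaction}, and \emph{normal} if $\mu=r$. This isomorphism sends $\phi(f)$ to the multiplication operator $1\otimes M_f$ and $i_G(s)$ to $1\otimes\rho_s$. By \cite[Lemma 3.8]{EKQ} it carries $\widehat\beta_\mu$ to
\begin{equation}\label{eq-bidual}
a\otimes k\mapsto(1\otimes W)\,\delta(a)_{13}\,(1\otimes k\otimes1)\,(1\otimes W)^*,
\end{equation}
where the unitary $W\in\M(\K\otimes C^*(G))$ depends only on $G$.

\begin{theorem}[Landstad duality, {\cite[Theorem 4.3]{BE-fixed}}]\label{thm-Landstad}
Let $\rtimes_\mu$ be a duality functor. Every weak $G\rtimes G$-algebra is isomorphic to the one associated with a $\mu$-coaction, and this coaction is unique up to isomorphism.
\end{theorem}

\section{Deformation by twists}\label{sec-twists}

From now on we fix a coaction $(A,\delta)$ and its triple $(B,\beta,\phi)$.

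\subsection{The construction}
A \emph{continuous family of twists} over $X$ is a central extension of locally compact Hausdorff groupoids
\[
\Sigma=(X\times\T\into\GG\onto X\times G).
\]
Its fibres are twists $\sigma_x=(\T\into G_{\sigma_x}\onto G)$. If $X=[0,1]$, then $\sigma_0$ and $\sigma_1$ are called \emph{homotopic}. We write $g$ for the image in $G$ of $\tig\in\GG$, and put
\[
C_0(\GG,\iota)=\{f\in C_0(\GG):f(\tig z)=\bar zf(\tig)\text{ for all }z\in\T\}.
\]
This is a Hilbert $C_0(X\times G)$-module with inner product $\bar ff'$. By Tietze's theorem and averaging over $\T$, such functions extend to $\GG$ from closed $\T$-invariant subsets. In particular the module is full. Also $\GG\to X\times G$ has continuous local sections, because $\tig\mapsto\tig\,f(\tig)/|f(\tig)|$ is constant on $\T$-orbits where $f\neq0$.

For a single twist $\sigma$, consider the full Hilbert $B$-module
\[
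\LL_\sigma=C_0(G_\sigma,\iota)\otimes_\phi B,\qquad
R_{\tig}(f\otimes b)=f(\,\cdot\,\tig)\otimes\beta_g(b).
\]
Here $R$ is a strongly continuous action of $G_\sigma$ with $\braket{R_{\tig}\zeta}{R_{\tig}\eta}=\beta_g(\braket\zeta\eta)$ and $R_z=\bar z$ for $z\in\T$. Hence $\beta_{\sigma,g}=\Ad R_{\tig}$ defines an action of $G$ on $B_\sigma=\K(\LL_\sigma)$. Multiplication on the first factor gives a nondegenerate equivariant homomorphism $\phi_\sigma:C_0(G)\to\M(B_\sigma)$. The trivial twist gives back $(B,\beta,\phi)$.

\begin{definition}[\cite{BE}]
The \emph{deformation} $(A^\sigma_\mu,\delta^\sigma_\mu)$ is the $\mu$-coaction that Theorem~\ref{thm-Landstad} attaches to $(B_\sigma,\beta_\sigma,\phi_\sigma)$.
\end{definition}

By \eqref{eq-Katayama} we have
\begin{equation}\label{eq-stable}
A^\sigma_\mu\otimes\K\cong B_\sigma\rtimes_\mu G.
\end{equation}

\subsection{Nuclearity}
Let $B''_\beta$ be the von Neumann algebra generated by $B$ in $(B\rtimes_{\max}G)^{**}$, and let $\mathcal Z$ be its centre. For every covariant representation $(\pi,U)$ of $(B,\beta)$, the map $\pi$ extends normally and equivariantly to $B''_\beta$. The action $\beta$ is \emph{amenable} if there is a net $\xi_i\in C_c(G,\mathcal Z)$ such that the functions
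\[
\theta_i(g)=\int_G\xi_i(t)^*\beta_g(\xi_i(g^{-1}t))\,dt
\]
satisfy $\theta_i(e)=1$ and tend to $1$ ultraweakly, uniformly on compact sets. This is one of the standard equivalent forms of the definition in \cite{BEW-amenable}; see \cite[Theorems 1.1 and 1.2]{BC}.

\begin{lemma}\label{lem-centre}
For every covariant representation $(\pi,U)$ of $(B_\sigma,\beta_\sigma)$ on $H$ there is a normal unital homomorphism $\kappa:\mathcal Z\to\pi(B_\sigma)'\cap\pi(B_\sigma)''$ with $\kappa\circ\beta_g=\Ad U_g\circ\kappa$.
\end{lemma}

\begin{proof}
Let $\LL_\sigma^*$ be the dual $B$--$B_\sigma$ equivalence bimodule. The Hilbert space $H_0=\LL_\sigma^*\otimes_\pi H$ carries a representation $\pi_0$ of $B$ and a unitary representation
\[
V_{\tig}(\eta^*\otimes h)=(R_{\tig}\eta)^*\otimes U_gh
\]
of $G_\sigma$, with $\Ad V_{\tig}\circ\pi_0=\pi_0\circ\beta_g$. Since $\T$ acts by scalars, $V\otimes\overline V$ descends to $G$. So $(\pi_0\otimes1,V\otimes\overline V)$ is a covariant representation of $(B,\beta)$ on $H_0\otimes\overline{H_0}$. Thus $\pi_0\otimes1$, and with it $\pi_0$, extends normally and equivariantly to $B''_\beta$.

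Identify $\LL_\sigma\otimes_{\pi_0}H_0$ with $H$ by $\zeta\otimes\eta^*\otimes h\mapsto\pi(\ketbra\zeta\eta)h$, and put $\kappa(z)=1\otimes\pi_0(z)$. Then $\kappa$ is normal and commutes with $\pi(T)=T\otimes1$ for $T\in B_\sigma$. It is equivariant because $U_g=R_{\tig}\otimes V_{\tig}$. Finally, any $S\in\pi(B_\sigma)'$ acts as $1\otimes(1\otimes S)$ with $1\otimes S\in\pi_0(B)'$, and therefore commutes with $\kappa(z)$.
\end{proof}

\begin{proposition}\label{prop-nuclear}
If $\beta$ is amenable, then $B_\sigma\rtimes_{\max}G=B_\sigma\rtimes_rG$, and this algebra is nuclear if and only if $B_\sigma$ is.
\end{proposition}

\begin{proof}
Let $Q$ be a \cstar{}algebra with $B_\sigma\otimes_{\max}Q=B_\sigma\otimes Q$. We claim that
\begin{equation}\label{eq-maxmin}
(B_\sigma\rtimes_{\max}G)\otimes_{\max}Q=(B_\sigma\rtimes_rG)\otimes Q.
\end{equation}
A representation of the left side on $H$ is given by a covariant pair $(\pi,U)$ and a representation $\tau$ of $Q$ commuting with both. Then $\Pi=\pi\times\tau$ is a representation of $B_\sigma\otimes Q$, and it commutes with the map $\kappa$ of Lemma~\ref{lem-centre}. The isometries $S_i:H\to L^2(G,H)$ given by $(S_ih)(t)=\kappa(\xi_i(t))h$ therefore satisfy
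\[
S_i^*\Big(\int_G\Pi(f(g))U_g\otimes\lambda_g\,dg\Big)S_i=\int_G\Pi(f(g))\,\kappa(\theta_i(g))\,U_g\,dg
\]
for $f\in C_c(G,B_\sigma\otimes Q)$. The left side has norm at most $\|f\|_r$ by Fell absorption. The right side converges weakly to $\Pi\rtimes U(f)$, since $\|\theta_i(g)\|\le1$ and the vectors $U_gh$ and $\Pi(f(g))^*h'$ stay in compact sets for $g\in\operatorname{supp}f$. So $\|\Pi\rtimes U(f)\|\le\|f\|_r$, which proves \eqref{eq-maxmin}. Taking $Q=\CC$ gives the first assertion. If $B_\sigma$ is nuclear, every $Q$ is allowed, and so the crossed product is nuclear.

Conversely, let $B_\sigma\rtimes_rG$ be nuclear, and let $\pi,\tau$ be commuting representations of $B_\sigma$ and an arbitrary $Q$ on $H$. The regular representation induced from $\pi$ commutes with $\tau\otimes1$, so together they give a representation of $(B_\sigma\rtimes_rG)\otimes Q=(B_\sigma\otimes Q)\rtimes_rG$ on $L^2(G,H)$. In it, $\sum b_j\otimes q_j\in B_\sigma\otimes Q$ acts as multiplication by the norm continuous function $t\mapsto\sum\pi(\beta_{\sigma,t^{-1}}(b_j))\tau(q_j)$. Evaluating at $t=e$ gives $\|\sum\pi(b_j)\tau(q_j)\|\le\|\sum b_j\otimes q_j\|_{\min}$. Hence $B_\sigma$ is nuclear.
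\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nuclear}]
By Proposition~\ref{prop-nuclear} all crossed products of $B_\sigma$ agree, so $A^\sigma_\mu$ does not depend on $\mu$. Nuclearity is invariant under Morita equivalence, so the proposition and \eqref{eq-stable} give
\[
A^\sigma\text{ nuclear}\iff B_\sigma\text{ nuclear}\iff B\text{ nuclear}.
\]
For the trivial twist, the same argument with \eqref{eq-Katayama} shows that $\delta$ is normal and that $A$ is nuclear if and only if $B$ is.
\end{proof}

\section{Continuity}\label{sec-continuity}

A \emph{$C_0(X)$-algebra} is a \cstar{}algebra $D$ with a nondegenerate homomorphism from $C_0(X)$ to the centre $Z\M(D)$. Its fibres are $D_x=D/J_xD$, where $J_x=C_0(X\setminus\{x\})$. The function $x\mapsto\|d_x\|$ is upper semicontinuous with supremum $\|d\|$ \cite[Proposition C.10]{Williams}, and $D$ is \emph{continuous} if all these functions are continuous.

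We shall use the following case of the Rieffel correspondence \cite[Proposition 3.25]{RW}. Let $\E$ be a full Hilbert $C_0(X,B)$-module, and let $\zeta\mapsto\zeta_x$ be a linear map onto a dense subspace of a Hilbert $B$-module $\E_x$, with
\begin{equation}\label{eq-fibre}
\braket{\zeta_x}{\eta_x}=\braket\zeta\eta(x).
\end{equation}
Then $\E_x=\E/J_x\E$ isometrically, and $\K(\E)$ is a $C_0(X)$-algebra with fibre $\K(\E_x)$ at $x$.

Given a continuous family $\Sigma$, this applies to
\[
\LL_\Sigma=C_0(\GG,\iota)\otimes_{\id\otimes\phi}C_0(X,B),\qquad(f\otimes b)_x=f|_{G_{\sigma_x}}\otimes b(x)\in\LL_{\sigma_x}.
\]
So $B_\Sigma=\K(\LL_\Sigma)$ is a $C_0(X)$-algebra with fibre maps $\ev_x:B_\Sigma\onto B_{\sigma_x}$. Let $\phi_\Sigma:C_0(G)\to\M(B_\Sigma)$ be multiplication on the first factor.

\begin{lemma}\label{lem-family}
The actions $\beta_{\sigma_x}$ are the fibres of a $C_0(X)$-linear action $\beta_\Sigma:G\car B_\Sigma$, and $(B_\Sigma,\beta_\Sigma,\phi_\Sigma)$ is a weak $G\rtimes G$-algebra.
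\end{lemma}

\begin{proof}
Fix $g_0\in G$, and let $\mathfrak s:O\times N\to\GG$ be a continuous section, where $O\subseteq X$ and $N\ni g_0$ are open. Suppose that $\zeta=f\otimes b$, where $f$ has compact support lying over $O$. Translating $f$ by $\mathfrak s(\cdot,g)$ and applying $\beta_g$ to $b$ gives $\zeta^g\in\LL_\Sigma$, continuous in $g\in N$, with fibres $R_{\mathfrak s(x,g)}\zeta_x$ over $O$ and $0$ elsewhere. For two such vectors and $T=\ketbra\zeta\eta$, the operator $\ketbra{\zeta^g}{\eta^g}$ has fibres $\beta_{\sigma_x,g}(T_x)$ and is continuous in $g$.

The possible sets $O$ cover $X$, so by a partition of unity these operators $T$ span a dense subspace of $B_\Sigma$. Since norms are computed fibrewise, $\beta_{\Sigma,g_0}$ is well defined and isometric on this subspace, and extends to $B_\Sigma$. Strong continuity follows by density, and the algebraic conditions hold because they hold in each fibre.
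\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-continuity}]
Let $(A^\Sigma_\mu,\delta^\Sigma_\mu)$ be the $\mu$-coaction attached to the triple $(B_\Sigma,\beta_\Sigma,\phi_\Sigma)$. Since $C_0(X)$ is central and $G$-fixed in $\M(B_\Sigma)$, it maps nondegenerately into $Z\M(B_\Sigma\rtimes_\mu G)=Z\M(A^\Sigma_\mu)\otimes1$. Thus $A^\Sigma_\mu$ is a $C_0(X)$-algebra.

By \eqref{eq-Katayama} we may view $\ev_x\rtimes_\mu G$ as a surjection $A^\Sigma_\mu\otimes\K\onto A^{\sigma_x}_\mu\otimes\K$. It preserves the multipliers $1\otimes M_f$ and $1\otimes\rho_s$, hence all elements of $1\otimes\K$. Cutting down by a rank-one projection shows that
\begin{equation}\label{eq-px}
\ev_x\rtimes_\mu G=p_x\otimes\id_\K
\end{equation}
for a surjection $p_x:A^\Sigma_\mu\onto A^{\sigma_x}_\mu$. The left side respects the dual coactions, so $p_x$ is $\delta^\Sigma_\mu$--$\delta^{\sigma_x}_\mu$ equivariant by \eqref{eq-bidual}. If $\rtimes_\mu$ is exact, the kernel of \eqref{eq-px} is the closure of $C_c(G,J_xB_\Sigma)$, which is $J_x(B_\Sigma\rtimes_\mu G)$. Hence $\ker p_x=J_xA^\Sigma_\mu$, and the first assertion follows.

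For the last assertion it remains to show that $x\mapsto\|y_x\|$ is lower semicontinuous, where $y\in B_\Sigma\rtimes_rG$ and $y_x=(\ev_x\rtimes_rG)(y)$. Let $y$ act on $\E=L^2(G,\LL_\Sigma)$ by the regular representation. The induced operator on the quotient $\E_x=L^2(G,\LL_{\sigma_x})$ is the image of $y_x$ under the regular representation, which is faithful. Therefore
\[
\|y_x\|=\sup\{\|(y\zeta)_x\|:\zeta\in\E,\ \|\zeta\|\le1\},
\]
and by \eqref{eq-fibre} this is a supremum of continuous functions of $x$.
\end{proof}

\section{K-theoretic results}\label{sec-K}

In this section $G$ is second countable and $A$ is separable, so that each $B_\sigma$ is separable. Proper $G$-spaces are assumed locally compact and second countable. The universal one, $\EG$, has a model of this kind \cite[\S4]{KS}. For a separable $G$-algebra $D$ one puts
\[
\Ktop_*(G;D)=\varinjlim_YKK^G_*(C_0(Y),D),
\]
where $Y$ runs through the closed $G$-compact subsets of $\EG$. The \emph{Baum--Connes conjecture with coefficients} \cite{BCH} says that the assembly map $\Ktop_*(G;D)\to K_*(D\rtimes_rG)$, which is natural in $D$, is always bijective.

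\subsection{Homotopies of twists}
Given a continuous function $c:G\times G\to\R$, put $c_s=c(\,\cdot\,,s)$. We call $c$ a \emph{real cocycle} if $c(r,s)+c(rs,t)=c(s,t)+c(r,st)$, that is,
\begin{equation}\label{eq-cocycle}
c_s+\rt_s(c_t)=c(s,t)+c_{st}.
\end{equation}
If $(D,\gamma,\psi)$ is a weak $G\rtimes G$-algebra, the strictly continuous unitaries $u_s=\psi(e^{ic_s})$ then satisfy
\begin{equation}\label{eq-u}
u_s\gamma_s(u_t)=e^{ic(s,t)}u_{st}.
\end{equation}
So $\gamma^c_s=\Ad u_s\circ\gamma_s$ is an action and $(D,\gamma^c,\psi)$ is again a weak $G\rtimes G$-algebra. This is Kasprzak's perturbation \cite{Kasprzak}.

\begin{lemma}\label{lem-homotopy}
Let $(\sigma_x)_{x\in[0,1]}$ be a continuous family of twists, and put $(D,\gamma,\psi)=(B_{\sigma_0},\beta_{\sigma_0},\phi_{\sigma_0})$. There is a jointly continuous family of real cocycles $c^x$ such that $(B_{\sigma_x},\beta_{\sigma_x})\cong(D,\gamma^{c^x})$.
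\end{lemma}

\begin{proof}
As $G$ is paracompact, a principal $\T$-bundle over $[0,1]\times G$ is the product of $[0,1]$ with its restriction to $\{0\}\times G$ \cite[Chapter 4, \S9]{Husemoller}. So there is a bundle isomorphism $h:[0,1]\times G_{\sigma_0}\to\GG$ with $h_0=\id$. Define $\omega_x(r,s)\in\T$ by
\[
h_x(\tilde r\tilde s)=\omega_x(r,s)\,h_x(\tilde r)h_x(\tilde s).
\]
This does not depend on the lifts $\tilde r,\tilde s$ and is jointly continuous. Each $\omega_x$ is a $2$-cocycle by associativity, and $\omega_0=1$. By homotopy lifting for $\R\to\T$ we have $\omega_x=e^{ic^x}$, with $c^x(r,s)$ jointly continuous and $c^0=0$. The difference of the two sides of \eqref{eq-cocycle} for $c^x$ takes values in $2\pi\Z$, is continuous in $x$, and vanishes at $x=0$. Hence every $c^x$ is a real cocycle.

The map $f\otimes b\mapsto(f\circ h_x)\otimes b$ is a unitary $\LL_{\sigma_x}\to\LL_{\sigma_0}$. Since
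\[
f\big(h_x(\tilde r)h_x(\tilde s)\big)=e^{ic^x(r,s)}(f\circ h_x)(\tilde r\tilde s),
\]
it carries $R_{h_x(\tilde s)}$ to $\psi(e^{ic^x_s})R_{\tilde s}$, and hence $\beta_{\sigma_x}$ to $\gamma^{c^x}$.
\end{proof}

Note that $\sigma_0$ itself need not be given by a continuous cocycle.

\subsection{Twisting Kasparov cycles}
For a function $f$ on a $G$-space we write $(s\cdot f)(y)=f(s^{-1}y)$.

\begin{lemma}\label{lem-proper}
Let $c$ be a real cocycle and $Z$ a proper $G$-space. There are functions $v_s:Z\to\T$, jointly continuous on $G\times Z$, with
\begin{equation}\label{eq-v}
v_s\,(s\cdot v_t)=e^{ic(s,t)}v_{st}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a cut-off function \cite[Chapter VII, \S2.4]{Bourbaki}: a continuous $\chi\geq0$ on $Z$, with $\int_G\chi(r^{-1}y)\,dr=1$ for all $y$, whose support meets every $G$-compact set in a compact set. Define $P:C(G)\to C(Z)$ by
\[
(Pf)(y)=\int_Gf(r^{-1})\chi(r^{-1}y)\,dr.
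\]
By properness, for $y$ in a compact set the integral extends over a fixed compact subset of $G$. So $(Pc_s)(y)$ is jointly continuous. We have $P1=1$, and $P(\rt_sf)=s\cdot Pf$ by left invariance of Haar measure. Now apply $P$ to \eqref{eq-cocycle} and put $v_s=e^{iPc_s}$.
\end{proof}

We follow the conventions of \cite{Meyer}. A cycle $(\E,\pi,V,F)$ for $KK^G(C_0(Y),D)$ consists of a countably generated graded Hilbert $D$-module $\E$ with a compatible $G$-action $V$, an equivariant representation $\pi$ of $C_0(Y)$ by even operators, and an odd operator $F$, such that
\[
[F,\pi(f)],\quad(F^2-1)\pi(f),\quad(F-F^*)\pi(f),\quad(V_sFV_s^{-1}-F)\pi(f)
\]
are compact. The last term is then automatically norm continuous in $s$, by a result of Thomsen recalled in \cite[\S2]{Meyer}. Every cycle is homotopic to its essential part \cite[Lemma 3.3]{Meyer}. Applying this to homotopies as well, we may and do use only cycles and homotopies with nondegenerate $\pi$.

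\begin{proposition}\label{prop-top}
For every separable weak $G\rtimes G$-algebra $(D,\gamma,\psi)$ and every real cocycle $c$ we have $\Ktop_*(G;(D,\gamma))\cong\Ktop_*(G;(D,\gamma^c))$.
\end{proposition}

\begin{proof}
Choose $v_s$ on $\EG$ as in Lemma~\ref{lem-proper}, and restrict it to a $G$-compact subset $Y$. Given a cycle $(\E,\pi,V,F)$ for $KK^G(C_0(Y),(D,\gamma))$, extend both module actions to multipliers and put
\begin{equation}\label{eq-twist}
V'_s\zeta=\pi(v_s)(V_s\zeta)u_s^*.
\end{equation}
This is strongly continuous in $s$. It is an action, because the scalars in \eqref{eq-u} and \eqref{eq-v} cancel:
\[
V'_sV'_t\zeta=\pi\big(v_s(s\cdot v_t)\big)(V_{st}\zeta)\big(u_s\gamma_s(u_t)\big)^*=V'_{st}\zeta.
\]
It satisfies $V'_s(\zeta d)=(V'_s\zeta)\gamma^c_s(d)$ and $\braket{V'_s\zeta}{V'_s\eta}=\gamma^c_s(\braket\zeta\eta)$. An adjointable operator $T$ commutes with right multiplication, so
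\[
V'_sT(V'_s)^{-1}=\pi(v_s)V_sTV_s^{-1}\pi(v_s)^*.
\]
As $C_b(Y)$ is commutative, $\pi$ is therefore still equivariant. Modulo compact operators,
\[
V'_sF(V'_s)^{-1}\pi(f)=\pi(v_s)V_sFV_s^{-1}\pi(\bar v_sf)\equiv\pi(v_s)F\pi(\bar v_sf)\equiv\pi(f)F\equiv F\pi(f).
\]
The other conditions do not involve the action. Thus $(\E,\pi,V',F)$ is a cycle for $KK^G(C_0(Y),(D,\gamma^c))$.

The construction respects direct sums and inclusions $Y\subseteq Y'$. It respects homotopies, since it applies equally to $C([0,1],D)$ and commutes with evaluation. The same construction for $(D,\gamma^c,\psi)$, $-c$ and $\bar v_s$ is its inverse. Passing to the limit over $Y$ proves the claim in degree $0$. For degree $1$, replace $D$ by $C_0(\R,D)$.
\end{proof}

\subsection{Proof of the invariance theorem}
The passage to exotic completions is the argument of Cuntz \cite{Cuntz} and Julg--Valette \cite{JV}; for correspondence functors the result is \cite[Theorem 6.6]{BEW-BC}. We include the proof, which needs only the dual coaction. Recall that $G$ is \emph{$K$-amenable} if $1\in KK^G(\CC,\CC)$ is represented by a cycle $(H,w,F)$ whose unitary representation $w$ is weakly contained in $\lambda$.

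\begin{lemma}\label{lem-Kamenable}
If $G$ is $K$-amenable and $\rtimes_\mu$ is a duality functor, then the quotient map $\Lambda:D\rtimes_\mu G\onto D\rtimes_rG$ is a $KK$-equivalence for every separable $G$-algebra $(D,\gamma)$.
\end{lemma}

\begin{proof}
Let $N=D\rtimes_\nu G$ with $\nu\in\{\mu,r\}$. For any cycle $(H,w,F)$ for $KK^G(\CC,\CC)$, the triple
\begin{equation}\label{eq-descent}
\big(N\otimes H,\ (\id\otimes w)\circ\widehat\gamma_\nu,\ 1\otimes F\big)
\end{equation}
is a cycle for $KK(N,N)$. Indeed, for $f\in C_c(G,D)$ the operators that must be compact have the form $\int_Gi_D(f(s))i_G(s)\otimes k(s)\,ds$, where $k(s)$ is $[F,w_s]$, $(F^2-1)w_s$ or $(F-F^*)w_s$. Each $k$ is a norm continuous function into $\K(H)$, so the integral lies in $N\otimes\K(H)$. The same applies to homotopies. Hence \eqref{eq-descent} represents $1_N$ whenever $(H,w,F)$ represents $1$.

Now choose such a cycle with $w$ weakly contained in $\lambda$. Then $(\id\otimes w)\circ\widehat\gamma_\mu$ factors through $(\id\otimes\lambda)\circ\widehat\gamma_\mu$, and so through $\Lambda$ by Fell absorption. We obtain a class $y\in KK(D\rtimes_rG,D\rtimes_\mu G)$ for which $\Lambda^*y$ and $\Lambda_*y$ are given by \eqref{eq-descent} with $\nu=\mu$ and $\nu=r$, respectively. So $y$ is inverse to $\Lambda$.
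\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-K}]
Lemma~\ref{lem-homotopy} and Proposition~\ref{prop-top} give $\Ktop_*(G;B_{\sigma_0})\cong\Ktop_*(G;B_{\sigma_1})$. For $j=0,1$, the assembly map and \eqref{eq-stable} give
\[
\Ktop_*(G;B_{\sigma_j})\cong K_*(B_{\sigma_j}\rtimes_rG)\cong K_*(A_r^{\sigma_j}).
\]
If $G$ is $K$-amenable, then $K_*(A^{\sigma_j}_\mu)\cong K_*(A^{\sigma_j}_r)$ by Lemma~\ref{lem-Kamenable} and \eqref{eq-stable}.
\end{proof}

The proof used the Baum--Connes conjecture only for the two coefficient algebras $B_{\sigma_0}$ and $B_{\sigma_1}$.

\subsection{The evaluation maps}
In \cite[Section 7]{BE}, Theorem~\ref{thm-K} is deduced from a statement about the maps $p_x$ of \eqref{eq-px}, which are defined for every duality functor. We recover that statement by carrying the parameter along. The \emph{strong Baum--Connes conjecture} asks for a proper $G$-space $Z$ and a separable $G$-equivariant $C_0(Z)$-algebra $\mathcal P$ which is $KK^G$-equivalent to $\CC$. It implies $K$-amenability \cite{Tu}.

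\begin{corollary}
Let $\Sigma$ be a continuous family of twists over $[0,1]$, let $x\in[0,1]$, and let $\rtimes_\mu$ be a duality functor.
\begin{enumerate}
\item Suppose that $G$ satisfies the Baum--Connes conjecture with coefficients, and that $\mu=r$ or $G$ is $K$-amenable. Then $p_x:A^\Sigma_\mu\to A^{\sigma_x}_\mu$ induces an isomorphism in $K$-theory.
\item If $G$ satisfies the strong Baum--Connes conjecture, then $p_x$ is a $KK$-equivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq-px} and Lemma~\ref{lem-Kamenable} it suffices to treat $\ev_x\rtimes_rG$. The map $h$ in the proof of Lemma~\ref{lem-homotopy} identifies $B_\Sigma$ with $C([0,1],D)$, with the action $\gamma^{c^x}$ in the fibre at $x$. The unitaries $u_s^x$ and $v_s^x$ built from $c^x$ are strictly continuous in $(x,s)$.

(1) On a cycle with coefficients in $C([0,1],D)$, the algebra $C[0,1]$ acts by operators commuting with $\pi$, $V$ and $F$. So we may extend $\pi$ to $C_0([0,1]\times Y)$ and read \eqref{eq-twist} with $u_s$ and $v_s$ as functions of $x$. The factors $e^{ic^x(s,t)}$ still cancel. The resulting isomorphisms on $\Ktop_*$ intertwine $\ev_x$ for $\beta_\Sigma$ with $\ev_x$ for the constant action $\id\otimes\gamma$, and the latter is an equivariant homotopy equivalence. Now apply the assembly map.

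(2) Choose $v^x_s$ on $Z$. By \eqref{eq-u} and \eqref{eq-v}, the unitaries $x\mapsto\bar v^x_s\otimes u^x_s$ form a $1$-cocycle for the constant diagonal action on $C([0,1],\mathcal P\otimes D)$. As $v^x_s$ is central, perturbing by this cocycle gives the action on $\mathcal P\otimes B_\Sigma$. Thus $(\id_{\mathcal P}\otimes\ev_x)\rtimes_rG$ is isomorphic to evaluation at $x$ on $C([0,1],(\mathcal P\otimes D)\rtimes_rG)$, which is a homotopy equivalence. Since $\mathcal P$ is $KK^G$-equivalent to $\CC$, Kasparov's descent shows that $\ev_x\rtimes_rG$ is a $KK$-equivalence.
\end{proof}

\end{document}
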